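\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ha}{\mathbb{H}^{\mathfrak a}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}

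\title[Simple modules of affine Hecke algebras of type C]{The number of simple modules of affine Hecke algebras of type C with three parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the number of simple modules with each central character of the three-parameter affine Hecke algebra of type C. It holds over any algebraically closed field and for all nonzero parameters $(q,q_0,q_1)$ with $q^2\neq1$, roots of unity included. The formula comes from a type C analogue of the theorem of Ariki and Mathas: the Grothendieck group is induced from the intersection of two highest weight modules in a Fock space of level two. For $q_0,q_1\neq\pm1$ this intersection is an irreducible module over a fixed point Lie algebra, which is of affine orthogonal type in the most singular blocks. Its graded dimension is a product of two series of Rogers--Ramanujan type.
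\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The simple modules of an affine Hecke algebra with a single complex parameter, not a root of unity, were classified by Kazhdan and Lusztig \cite{KL87}. In type A both restrictions have been removed. By work of Ariki \cite{Ar96}, Ariki--Mathas \cite{AM00} and Grojnowski \cite{Gr99}, the Grothendieck groups over any algebraically closed field add up to the coordinate ring of a maximal unipotent subgroup of a Kac--Moody group. Hence the simple modules with a given central character are counted by aperiodic multisegments, whatever the characteristic.

The other classical types are governed by the affine Hecke algebra $\HH_d$ of type $\widetilde C_d$ with parameters $(q,q_0,q_1)$. It is in Schur duality with affine $\imath$quantum groups \cite{FLLLWW20}. Luo and Yu \cite{LY25} recovered these $\imath$quantum groups from the Schur algebras of $\HH_d$, and Luo, Xu and Yang \cite{LXY26} gave the Langlands dual construction. To use such dualities in representation theory one has to know the simple $\HH_d$-modules.

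Over $\C$ they were classified by Kato \cite{Ka09} for parameters outside explicit hypersurfaces, and by Solleveld \cite{So12} for positive parameters. Roots of unity are allowed in the conjectures of Enomoto and Kashiwara \cite{EK06}, proved by Varagnolo and Vasserot \cite{VV11}. There the field has characteristic zero, the Bernstein generators may not have the eigenvalues $\pm1$, and the answer is a simple module over a $q$-boson type algebra, defined by a universal property. See \cite{EK08,Pr21} for the structure of that module when its highest weight is zero.

A different approach uses the cocenter \cite{HN14,CH17}. He predicted in \cite[\S7]{He14} that, in the modular case, the rigid and elliptic quotients of the Grothendieck group are controlled by the parahoric subalgebras. His recent paper \cite{He26} treats the rigid quotient for arbitrary root data, parameters and fields. The dimensions of these quotients are totals, which do not separate the central characters.

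The aim of this paper is to count the simple $\HH_d$-modules with each central character, with no restriction on the field, on $q_0$ and $q_1$, on the order of $q^2$, or on the eigenvalues.

\subsection{Main results}
Let $\Bbbk$ be an algebraically closed field, and let $q,q_0,q_1\in\Bbbk^\times$ with $q^2\ne1$. (For $q^2=1$ one has $\HH_d=\HH_1^{\otimes d}\rtimes\mathfrak S_d$, and Clifford theory applies.) Put
\[
t=q^{-2},\qquad a=q_1,\qquad b=-q_0^{-1},
\]
and let $e\in\{2,3,\dots,\infty\}$ be the order of $t$.

\subsubsection{Counting formula}
Take variables $y_i=y_{i^{-1}}$ for $i\in\Bbbk^\times$. We record the central character of a simple module $L$ as $y^L=y_{i_1}\cdots y_{i_d}$, where $(i_1,\dots,i_d)$ is any joint eigenvalue of the Bernstein generators on $L$. A \emph{segment} is a sequence $[c;k]=(c,ct,\dots,ct^{k-1})$ with $c\in\Bbbk^\times$ and $k\geqslant1$. We put
\[
\sigma[c;k]=[c^{-1}t^{1-k};k],\qquad y_{[c;k]}=y_cy_{ct}\cdots y_{ct^{k-1}},\qquad y_{[c;0]}=1 .
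\]
Let $\Delta$ run over the segments and $O$ over the finite cosets of $t^\Z$ in $\Bbbk^\times$ (there are none if $e=\infty$). Write $y_O=\prod_{i\in O}y_i$ and
\begin{equation}\label{eq:Zind}
Z_{\rm ind}=\prod_{\{\Delta,\sigma\Delta\}}\frac1{1-y_\Delta}\ \prod_{\{O,O^{-1}\}}\ \prod_{k\geqslant1}(1-y_O^k).
\end{equation}
For $\gamma\in\{\pm1,\pm2\}$ and two more variables $u,v$, define $c_\gamma$ and $u_\gamma$ by
\[
c_{\pm1}=a^{\pm1},\quad c_{\pm2}=b^{\pm1},\quad u_1=u,\quad u_{-1}=(uy_a)^{-1},\quad u_2=v,\quad u_{-2}=(vy_b)^{-1}.
\]
Let $\Phi$ be the set of triples $(\gamma,\gamma',n)$ with $c_\gamma=c_{\gamma'}t^n$ such that
\begin{itemize}
\item either $n\geqslant0$ and $(\gamma,\gamma')\in\{(1,2),(1,-2)\}$,
\item or $n\geqslant1$ and $(\gamma,\gamma')\in\{(2,1),(-2,1),(1,1),(2,2)\}$.
\end{itemize}
With $\mathrm{CT}$ denoting the constant term in $u$ and $v$, put
\begin{equation}\label{eq:Zell}
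Z_{\rm ell}=\mathrm{CT}\ \prod_{\gamma}\prod_{k\geqslant1}\big(1+u_\gamma y_{[c_\gamma;k]}\big)\prod_{(\gamma,\gamma',n)\in\Phi}\big(1-u_{\gamma'}u_\gamma^{-1}y_{[c_{\gamma'};n]}\big).
\end{equation}
The products converge for the grading $\deg y_i=1$, $\deg u=\deg v=-\frac12$.

\begin{thmA}[Theorem~\ref{thm:count}]
We have
\[
\sum_{d\geqslant0}\ \sum_{L\in\Irr\HH_d}y^L=Z_{\rm ind}\,Z_{\rm ell}.
\]
\end{thmA}

The right-hand side involves only the quiver $i\to it$, its involution $i\mapsto i^{-1}$ and the two vertices $a,b$. In this sense the number of simple modules is independent of the characteristic.

\subsubsection{Grothendieck groups}
Let $K$ be the sum of the complexified Grothendieck groups of the $\HH_d$. Its \emph{elliptic quotient} $\Kb$ is the quotient by all properly induced modules. Let $\g$ be the Kac--Moody algebra of the quiver above, $\n$ its positive part and $N=\exp\n$. They carry an involution $\theta$ with $\theta(e_i)=-e_{i^{-1}}$.

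Let $\F=\F_a\otimes\F_b$ be the Fock space of level two. The Lie algebra $\g$ acts on it in two ways, by $x\otimes1+1\otimes x$ and by $x\otimes1+1\otimes\theta(x)$. Let $V_+$ and $V_-$ be the submodules generated by the vacuum under these actions, and put $\V=V_+\cap V_-$.

\begin{thmB}[Theorems~\ref{thm:span}, \ref{thm:ell} and \ref{thm:ind}]
The space $K$ is spanned by the modules induced from a Specht module of finite type B and a collection of segments. There are isomorphisms
\[
\Kb\cong\V,\qquad K\cong\Ind_{N^\theta}^N\V
\]
of $\n^\theta$-modules and of $\n$-modules, respectively. They respect central characters, and $e_i$ acts on $K$ by $i$-restriction.
\end{thmB}

\subsubsection{Orthogonal Lie algebras}
A coset $O$ with $O=O^{-1}$ contributes to $\g^\theta$ a Lie algebra of orthogonal type. For $e<\infty$ it is a possibly twisted affinization of $\mathfrak{so}_e$. The space $\V$ is an analogue of Weyl's traceless tensors.

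\begin{thmC}[Theorem~\ref{thm:irr}]
The following are equivalent: {\rm(a)} $q_0,q_1\neq\pm1$; {\rm(b)} $\V$ is an irreducible $\g^\theta$-module; {\rm(c)} for every $d$, the formal characters of the simple $\HH_d$-modules are linearly independent.
\end{thmC}

For independence of formal characters over $\C$, see \cite{EM97,Ma26}.

\subsubsection{Applications and scope}
Theorem A also counts the simple modules of the Schur algebras of type $\imath\imath$ of \cite{LY25} in the stable range, for $e>d$ and all $q_0,q_1$. It likewise counts the irreducible $\ell$-modular representations of $p$-adic symplectic groups with Iwahori-fixed vectors. Both applications are explained in the appendix. Our results concern Grothendieck groups with complex coefficients. We do not compute the dimensions of individual simple modules.

Several ideas in the proofs come from earlier work. The use of the cocenter to control decomposition maps follows Geck and Rouquier \cite{GR97}, and Lemma~\ref{lem:density} is a form of the density theorem of \cite{HN14,CH17}. The parahoric restriction in Section~\ref{sec:ell} is an instance of He's principle recalled above; what we add is its Fock space form, which sees central characters. Section~\ref{sec:ind} rests on Tadi\'c's structure formula \cite{Ta95}, and extends the description of the highest weight zero module as a quotient of $\mathbf U_q^-$ in \cite{EK08}. Lemma~\ref{lem:casimir} is an elementary form of the level-rank dualities of Frenkel \cite{Fr82} and Hasegawa \cite{Ha89}.

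\subsection{Organization}
Section 2 fixes notation and states the results that we quote. In Section 3 we show that standard modules span $K$. Section 4 determines $\Kb$, and Section 5 recovers $K$ from $\Kb$. In Section 6 we analyze $\V$ with free fermions and prove Theorems A and C. The appendix contains specializations.

\section{Preliminary}

\subsection{Notation}
For an algebra $H$, let $K(H)$ be the Grothendieck group of finite-dimensional $H$-modules, tensored with $\C$. If a space is graded by monomials, with finite-dimensional pieces, $\ch$ denotes its graded dimension. Let $\A=\Z[q^{\pm1},q_0^{\pm1},q_1^{\pm1}]$, where the parameters are regarded as indeterminates.

\begin{lemma}\label{lem:spec}
Let $H$ be an algebra over a domain $A$, and let $M,M'$ be $H$-modules which are free of finite rank over $A$. If they have the same composition factors over an algebraic closure of $\operatorname{Frac}A$, then they do so after every specialization of $A$ to an algebraically closed field.
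\end{lemma}
\begin{proof}
For $h_1,\dots,h_r\in H$, the polynomial $\det(x_0+\sum x_jh_j)\in A[x_0,\dots,x_r]$ is the same for $M$ and $M'$. So every element of the specialized algebra has the same characteristic polynomial on the two modules. Apply the Brauer--Nesbitt theorem.
\end{proof}

\subsection{Affine Hecke algebra}
For $d\geqslant1$ the algebra $\HH_d$ has generators $T_0,\dots,T_d$. They satisfy the braid relations of type $\widetilde C_d$ (none if $d=1$) and
\[
(T_0-q_0^{-1})(T_0+q_1)=(T_j-q^{-1})(T_j+q)=(T_d-q_1^{-1})(T_d+q_0^{-1})=0
\]
for $0<j<d$. Put $\HH_0=\Bbbk$. These algebras are defined over $\A$. Set
\[
U_0=-T_0,\quad U_1=-q_0T_1^{-1}\cdots T_{d-1}^{-1}T_dT_{d-1}\cdots T_1,\quad X_1=U_1U_0,\quad X_{j+1}=T_jX_jT_j .
\]
Then $(U_0-a)(U_0-b)=0$ and $(aU_1-a)(aU_1-b^{-1})=0$.

We recall the Bernstein presentation \cite{Lu89,FLLLWW20}. The $X_j$ commute. Together with $T_1,\dots,T_{d-1}$, the $X_j^{\pm1}$ generate the affine Hecke algebra $\Ha_d$ of $GL_d$. The symmetric polynomials in the $X_j+X_j^{-1}$ form a central subalgebra $Z$, and $\HH_d$ is a finite $Z$-module. So the simple modules are finite-dimensional, and finitely many have a given central character. The \emph{formal character} of a module is the collection of the dimensions of its joint generalized eigenspaces for $X_1,\dots,X_d$.

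Put $K=\bigoplus_dK(\HH_d)$ and $R=\bigoplus_kK(\Ha_k)$. Both are graded by monomials in the $y_i$. The algebra $\HH_{m+k}$ is free of finite rank over its parabolic subalgebra $\HH_m\otimes\Ha_k$. Induction and restriction make $R$ a commutative Hopf algebra. They also make $K$ an $R$-module and an $R$-comodule, written
\[
M\otimes Q\mapsto M\circ Q,\qquad M\mapsto\sum M_{(0)}\otimes M_{(1)} .
\]
Thus $\Kb=K/(K\circ R_+)$, where $R_+$ is the augmentation ideal. Let $\sigma$ be the involution of $R$ induced by the automorphisms $T_j\mapsto T_{k-j}$, $X_j\mapsto X_{k+1-j}^{-1}$ of $\Ha_k$.

\begin{lemma}\label{lem:mackey}
Let $M\in K$, and let $Q\in R$ have iterated coproduct $\sum Q_{(1)}\otimes Q_{(2)}\otimes Q_{(3)}$.
\begin{itemize}
\item[(a)] The coaction sends $M\circ Q$ to $\sum(M_{(0)}\circ Q_{(2)})\otimes M_{(1)}\,\sigma(Q_{(1)})\,Q_{(3)}$.
\item[(b)] We have $M\circ Q=M\circ\sigma(Q)$.
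\end{itemize}
\end{lemma}
\begin{proof}
Both statements are standard over $\C$; see \cite{Ta95} and \cite[\S4]{CH17}. We recall why they hold over $\Bbbk$.

Part (a) is the Mackey formula, obtained by filtering $\HH_d$ by double cosets in the finite Weyl group. A minimal double coset representative is a signed permutation which is increasing on the coordinates of $Q$. It inverts an initial part of these coordinates and sends it to the type A factor. It sends the middle part to the type C factor and the final part to the type A factor.

For (b), let $M$ and $Q$ be modules, and let $Q_z$ be the twist of $Q$ by $X_j\mapsto zX_j$ for an indeterminate $z$. Let $w$ be the signed permutation which reverses and inverts the coordinates of $Q$. On $M\otimes Q_z$, every positive root made negative by $w$ has its eigenvalues in $\Bbbk^\times z\cup\Bbbk^\times z^2$. So the normalized intertwiner of $w$ from \cite[\S5]{Lu89} is defined and invertible over $\Bbbk(z)$. It gives $M\circ Q_z\cong M\circ\sigma(Q_z)$. Now apply Lemma~\ref{lem:spec} at $z=1$.
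\end{proof}

\subsection{Type A}\label{sec:A}
Let $\g$ be the derived Kac--Moody algebra of the quiver with vertex set $\Bbbk^\times$ and arrows $i\to it$. It is a sum of copies of $\widehat{\mathfrak{sl}}_e$, or of $\mathfrak{sl}_\infty$ if $e=\infty$. Let $e_i,f_i$ be the Chevalley generators and $\n=\langle e_i\rangle$. Define $\theta$ by $e_i\mapsto-e_{i^{-1}}$ and $f_i\mapsto-f_{i^{-1}}$.

\begin{thm}[\cite{Ar96,AM00,Gr99}]\label{thm:typeA}
The Hopf algebra $R$ is the graded dual of $\mathbf U(\n)$. The pairing of a module with $e_{i_1}\cdots e_{i_k}$ is the dimension of its generalized eigenspace with eigenvalue $(i_1,\dots,i_k)$.
\end{thm}

So $N=\operatorname{Spec}R$ is the pro-unipotent group of $\n$. It acts on $K$ through the coaction, and $e_i$ acts on $K(\HH_d)$ by taking the generalized $i$-eigenspace of $X_d$.

Let $\widetilde\n$ be the associative algebra with a basis $E_\Delta$ indexed by the segments and product $E_{[c;k]}E_{[c';l]}=\delta_{c',ct^k}E_{[c;k+l]}$. The loop realization \cite{Kac90} embeds $\n$ in $\widetilde\n$ by $e_i\mapsto E_{[i;1]}$. The image consists of the elements in which the coefficients of $E_{[c;ke]}$, $c\in O$, add up to zero for every finite coset $O$ and every $k\geqslant1$. Hence
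\begin{equation}\label{eq:ntilde}
\widetilde\n=\n\oplus\bigoplus_{O,k}\C z_{O,k},\qquad z_{O,k}=\sum_{c\in O}E_{[c;ke]} .
\end{equation}
The involution $\theta$ extends to the Lie algebra $\widetilde\n$ by $\theta(E_\Delta)=-E_{\sigma\Delta}$.

We identify $[c;k]$ with the $\Ha_k$-module $T_j\mapsto q^{-1}$, $X_j\mapsto ct^{j-1}$. The two meanings of $\sigma$ then agree. By Theorem~\ref{thm:typeA}, a segment $\Delta$ pairs with $x\in\n$ to give the coefficient of $E_\Delta$ in $x$. So the segments span the graded dual $R_+/R_+^2$ of $\n$, with defining relations
\begin{equation}\label{eq:cot}
\sum_{c\in O}[c;ke]=0 .
\end{equation}
In particular they generate $R$.

\subsection{Finite Hecke algebras and Fock space}
Put
\[
\mathbf H_d^\pm=\Ha_d\big/\big((X_1-a)(X_1-b^{\pm1})\big).
\]
These are Hecke algebras of type $B_d$, with standard generators $X_1,T_1,\dots,T_{d-1}$.

\begin{lemma}
The quotient maps $\Ha_d\to\mathbf H_d^\pm$ extend to homomorphisms $\pi_\pm:\HH_d\to\mathbf H_d^\pm$, defined over $\A$, with $\pi_+(U_1)=1$ and $\pi_-(U_0)=a$.
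\end{lemma}
\begin{proof}
The braid relations involving $T_0$ or $T_d$ have even length, so either generator may be replaced by one of its eigenvalues. The quotient by $U_1=1$ is the Hecke algebra on $T_0,\dots,T_{d-1}$, and $X_1=U_0$ in it. The quotient by $U_0=a$ is the Hecke algebra on $T_1,\dots,T_d$, and $X_1=aU_1$ in it.

Let $w_\circ$ be the longest element of $\mathfrak S_d$. Since $U_1$ commutes with $T_2,\dots,T_{d-1}$, conjugation by $T_{w_\circ}$ carries $(U_1,T_1,\dots,T_{d-1})$ to $(-q_0T_d,T_{d-1},\dots,T_1)$. So $aU_1,T_1,\dots,T_{d-1}$ are standard generators of the second quotient.
\end{proof}

Let $S_\pm^{\lambda,\mu}$ be the Specht modules of $\mathbf H_d^\pm$ \cite{DJM95}. They are defined and free over $\A$, and over $\operatorname{Frac}\A$ they are the simple modules of a split semisimple algebra. For $S_\pm^{\lambda,\mu}$, a node of content $k$ has residue $at^k$ in $\lambda$ and residue $b^{\pm1}t^k$ in $\mu$. A symmetric Laurent polynomial in the $X_j$ acts by its value at the residues.

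For $c\in\Bbbk^\times$, let $\F_c$ be the $\g$-module with the partitions as an orthonormal basis, on which $e_i$ removes and $f_i$ adds a node of content $k$ with $ct^k=i$. Let $|\lambda,\mu\rangle$ be the resulting basis of $\F=\F_a\otimes\F_b$. We grade $\F$ by the central characters of the modules $\pi_+^*S_+^{\lambda,\mu}$. Define $V_\pm$ and $\V$ as in the introduction. They are graded subspaces, and $\V$ is a $\g^\theta$-module because the two actions agree on $\g^\theta$.

Put $\omega|\lambda,\mu\rangle=(-1)^{|\mu|}|\lambda,\mu'\rangle$, where $\mu'$ is the conjugate partition. Define $d_\pm:\F\to\bigoplus_dK(\mathbf H_d^\pm)$ by
\[
d_+|\lambda,\mu\rangle=[S_+^{\lambda,\mu}],\qquad d_-|\lambda,\mu\rangle=(-1)^{|\mu|}[S_-^{\lambda,\mu'}],
\]
and let $J_\pm=\ker d_\pm$. We write $p_k$ for the power sums and $s_\nu$ for the Schur functions.

\begin{thm}[\cite{LLT96,Ar96,AM00,Gr99}]\label{thm:ariki}
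\begin{itemize}
\item[(a)] The maps $d_\pm$ are surjective, and $J_\pm=V_\pm^\perp$. The map $d_+$ intertwines $e_i$ with $i$-restriction.
\item[(b)] Send $s_\nu$ to the class of the Specht module of the Hecke algebra of $\mathfrak S_{|\nu|}$ over $\Bbbk$. The kernel of this map is the ideal generated by the $p_k$ with $e\mid k$.
\end{itemize}
\end{thm}

The statement for $d_-$ is the one for $d_+$ with $b$ replaced by $b^{-1}$. Indeed, $\omega$ carries the second action on $\F$ to the usual action on $\F_a\otimes\F_{b^{-1}}$.

\subsection{Affine Weyl group}
We call $q=q_0=q_1=1\in\C$ the \emph{group specialization}. There $\HH_d$ is the group algebra of $W_d=D^d\rtimes\mathfrak S_d$, where $D=\langle U_0,U_1\rangle$ is the infinite dihedral group. A conjugacy class of $W_d$ is given by the lengths of the cycles and the $D$-classes of the cycle products. For partitions $\alpha,\beta$, let $w_{\alpha,\beta}$ have cycles of lengths $\alpha$ with product $U_1$, cycles of lengths $\beta$ with product $U_0$, and no other cycles.

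Identify $|\lambda,\mu\rangle$ with $s_\lambda\otimes s_\mu$, so that $\F$ becomes a ring. Put $p_k^\pm=p_k\otimes1\pm1\otimes p_k$. Then $\omega$ exchanges $p_k^+$ and $p_k^-$. At the group specialization, both $S_\pm^{\lambda,\mu}$ afford the irreducible character $\chi^{\lambda,\mu}$ of the hyperoctahedral group. By \cite[Ch.~I, App.~B]{Mac95},
\begin{equation}\label{eq:frob}
|\lambda,\mu\rangle=\sum_{\alpha,\beta}\chi^{\lambda,\mu}(\alpha,\beta)\,\frac{p^+_\alpha p^-_\beta}{\zeta_\alpha\zeta_\beta}.
\end{equation}
Here $(\alpha,\beta)$ is the class with positive cycles $\alpha$ and negative cycles $\beta$, and $\zeta_\alpha=\prod_k(2k)^{m_k}m_k!$ for $\alpha=(1^{m_1}2^{m_2}\cdots)$. Note that $\pi_+(w_{\alpha,\beta})$ has class $(\alpha,\beta)$, while $\pi_-(w_{\alpha,\beta})$ has class $(\beta,\alpha)$.

\section{Standard modules}

Let $\tau=(\lambda,\mu,\nu)$ be a triple of partitions of total size $d$, where $\nu$ has $l$ parts. For an $\A$-algebra $\OO$ put $\OO_\tau=\OO[z_1^{\pm1},\dots,z_l^{\pm1}]$. The $\HH_d$-module
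\[
M_\tau=\pi_+^*S_+^{\lambda,\mu}\circ[z_1;\nu_1]\circ\dots\circ[z_l;\nu_l]
\]
is free of finite rank over $\A_\tau$. Its specializations $M_\tau(z)$, for $z\in(\Bbbk^\times)^l$, are called \emph{standard modules}.

The central subalgebra $Z$ acts on $M_\tau$ through a homomorphism $Z\to\A_\tau$. This homomorphism is finite, since each $z_j^{\pm1}$ is a root of the image of $\prod_k(x-X_k)(x-X_k^{-1})\in Z[x]$.

\subsection{Density}
\begin{lemma}\label{lem:density}
Let $\OO$ be a domain containing $\A$, and let $H$ be the algebra $\HH_d$ over $\OO$. The traces on the $M_\tau$ define an injective map $H/[H,H]\to\bigoplus_\tau\OO_\tau$.
\end{lemma}
\begin{proof}
Choose an element $w_C$ of minimal length in each conjugacy class $C$ of $W_d$. He and Nie \cite{HN14} proved that every element of $C$ can be brought to minimal length by conjugations by simple reflections which do not increase the length. They also proved that any two elements of minimal length in $C$ are strongly conjugate. By induction on length, the $T_{w_C}$ therefore span $H/[H,H]$ over $\OO$.

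The coefficients of the Laurent polynomials $\tr(T_{w_C},M_\tau)$ form a matrix over $\A$, with rows indexed by the classes $C$. It is enough to show that each finite set of rows has a nonzero maximal minor. We may check this at the group specialization. So we must show that, on any finite set of classes of $W_d$, every function is a linear combination of characters of standard modules.

Let $\xi_\pm$ be the characters $U_1\mapsto1$, $U_0\mapsto\pm1$ of $D$. Let $\xi_z$ be the character of the two-dimensional $D$-module $P_z$ induced from $X_1\mapsto z$. The classes of $D$ are represented by $U_0$, $U_1$ and $X_1^m$ with $m\geqslant0$. The character $\xi_z$ vanishes at $U_0$ and $U_1$, and $\xi_z(X_1^m)=z^m+z^{-m}$. Hence $\xi_\pm$ and the $\xi_z$ span all functions on any finite set of classes of $D$.

For a class function $\xi$ on $D$, define a class function $p_k(\xi)$ on $W_k$. Its value on an element with a single cycle is the value of $\xi$ on the cycle product, and it vanishes elsewhere. The $W_k$-module induced from $[z;k]$ is $P_z^{\otimes k}$. So the characters of the standard modules span a subalgebra of the class functions on all the $W_d$, where the product is induction from $W_k\times W_l$ to $W_{k+l}$. Power sums are polynomials in the complete symmetric functions, so this subalgebra contains $p_k(\xi_\pm)$ and $p_k(\xi_z)$.

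Now $p_k(\xi)$ is linear in $\xi$, and a finite set of classes of $W_d$ involves finitely many classes of $D$. On such a set the subalgebra therefore realizes every product $\prod_jp_{k_j}(\delta_j)$, where the $\delta_j$ are indicator functions of classes of $D$. Up to nonzero scalars, these products are the indicator functions of the classes of $W_d$.
\end{proof}

\subsection{Spanning}
\begin{thm}\label{thm:span}
The standard modules span $K$. Those with $\nu\ne\emptyset$ span $K\circ R_+$.
\end{thm}
\begin{proof}
The second claim follows from the first, because segments generate $R$. Suppose the first claim fails at a central character $\chi$ of $\HH_d$. Then there are integers $n_L$ with greatest common divisor $1$, indexed by the simple modules $L$ with central character $\chi$, such that
\begin{equation}\label{eq:nL}
\sum_Ln_L\,[M_\tau(z):L]=0\qquad\text{for all $\tau$ and $z$.}
\end{equation}

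Let $\OO=\OO_0[[x_1,x_2,x_3]]$, where $\OO_0$ is $\Bbbk$ in characteristic zero and the ring of Witt vectors of $\Bbbk$ otherwise. Embed $\A$ in $\OO$ by lifting the three parameters to $\OO_0$ and adding $x_1,x_2,x_3$ to them. Let $H$ and $Z$ be taken over $\OO$, and let $\widehat Z$ be the completion of $Z$ at the kernel of $\chi:Z\to\Bbbk$. Put $\widehat H=H\otimes_Z\widehat Z$.

The map of Lemma~\ref{lem:density} is $Z$-linear and $\widehat Z$ is flat over $Z$. So the trace map
\begin{equation}\label{eq:trhat}
\widehat H/[\widehat H,\widehat H]\longrightarrow\bigoplus_\tau\OO_\tau\otimes_Z\widehat Z
\end{equation}
is injective. As $\OO_\tau$ is finite over $Z$, the ring $\OO_\tau\otimes_Z\widehat Z$ is a finite product of local rings. There is one factor for each $z$ such that $M_\tau(z)$ has central character $\chi$.

The algebra $\widehat H$ is finite over a complete local ring. Hence it has idempotents $\epsilon_L$ with $\dim\epsilon_LL'=\delta_{L,L'}$. Over a local ring, the trace of an idempotent matrix is its rank, which can be computed over the residue field. So the component of the trace of $\epsilon_L$ at $(\tau,z)$ is the integer $[M_\tau(z):L]$.

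By \eqref{eq:nL} and \eqref{eq:trhat}, the element $h=\sum n_L\epsilon_L$ lies in $[\widehat H,\widehat H]$. Therefore $n_L=\tr(h,L)=0$ in $\Bbbk$ for every $L$. This contradicts $\gcd(n_L)=1$.
\end{proof}

\section{Elliptic quotient}\label{sec:ell}

Let $\Pi_\pm:\F\to\Kb$ be the maps induced by $\pi_\pm^*d_\pm$. By Theorem~\ref{thm:span}, $\Pi_+$ is surjective. We compute its kernel.

\subsection{The finite kernels}
Put $\F^\pm=\C[p_1^\pm,p_2^\pm,\dots]$, so that $\F=\F^-\otimes\F^+$. Let $\varepsilon_\pm:\F\to\F^\mp$ be the homomorphism which sets all $p_k^\pm$ equal to zero. Define
\[
J=\varepsilon_+(J_+)\otimes\F^++\F^-\otimes\varepsilon_-(J_-).
\]

\begin{lemma}\label{lem:J}
We have $J\subseteq J_++J_-$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove $\varepsilon_+(J_+)\otimes\F^+\subseteq J_+$. Consider the parabolic subalgebras of type $B_m\times\mathfrak S_k$ in $\mathbf H^+_{m+k}$. For generic parameters, induction and restriction are given by
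\[
f\otimes g\mapsto f\cdot g(p^+),\qquad f(p^+,p^-)\mapsto f(p^++2p,\,p^-),
\]
where $p=(p_k)$ are the power sums of the symmetric group factor. By Lemma~\ref{lem:spec}, these formulas also compute induction and restriction of the classes of Specht modules over $\Bbbk$.

The first formula shows that $J_+$ is stable under multiplication by $\F^+$. With Theorem~\ref{thm:ariki}(b) it also gives $p_k^+\F\subseteq J_+$ for $e\mid k$. For $e\nmid k$, taking the coefficient of the monomial $p_k$ is a linear form which vanishes on the ideal of Theorem~\ref{thm:ariki}(b). So the second formula shows that $J_+$ is stable under $\partial_k=\partial/\partial p_k^+$ for $e\nmid k$. Taylor's formula
\[
f|_{p_k^+=0}=\sum_{j\geqslant0}\frac{(-p_k^+)^j}{j!}\,\partial_k^jf
\]
now gives $\varepsilon_+(J_+)\subseteq J_+$, and the claim follows.
\end{proof}

\subsection{Parahoric restriction}
For $0\leqslant k\leqslant d$, the $T_j$ with $j\ne k$ generate a subalgebra $\mathbf H_k^+\otimes\mathbf H_{d-k}^-$ of $\HH_d$. The standard generators of the two factors are $(U_0,T_1,\dots,T_{k-1})$ and $(-aq_0T_d,T_{d-1},\dots,T_{k+1})$. The sum of the restrictions to these subalgebras gives the first arrow in
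\[
\rho:\ K\longrightarrow\F/J_+\otimes\F/J_-\xrightarrow{\ \varepsilon_+\otimes\varepsilon_-\ }\F/J .
\]

\begin{lemma}\label{lem:rho}
The map $\rho$ factors through $\Kb$. Both $\rho\Pi_+$ and $\rho\Pi_-$ equal the projection $\F\to\F/J$.
\end{lemma}
\begin{proof}
Let $M$ be one of the modules $M_\tau$ or $\pi_-^*S_-^{\lambda,\mu}$, taken over $\A_\tau$ or $\A$. Over the fraction field, its restriction to $\mathbf H_k^+\otimes\mathbf H_{d-k}^-$ is a sum of outer products of Specht modules. By Lemma~\ref{lem:spec}, the same identity holds in the Grothendieck group after every specialization. We can thus read off the multiplicities from the character $\chi_M$ of $M$ at the group specialization, with all $z_j=1$.

By \eqref{eq:frob}, the map $\varepsilon_+\otimes\varepsilon_-$ retains exactly the classes which have only negative cycles in both factors. These are the classes of the $w_{\alpha,\beta}$ with $|\beta|=k$. So every specialization $M_\Bbbk$ of $M$ to $\Bbbk$ satisfies
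\[
\rho[M_\Bbbk]=\sum_{\alpha,\beta}\chi_M(w_{\alpha,\beta})\,\frac{p_\alpha^+p_\beta^-}{\zeta_\alpha\zeta_\beta}\pmod J .
\]
If $\nu\neq\emptyset$, then $M_\tau$ is induced from a subgroup in which every element has a cycle product in $\langle X_1\rangle$. Hence $\chi_{M_\tau}(w_{\alpha,\beta})=0$, and $\rho(K\circ R_+)=0$ by Theorem~\ref{thm:span}. The last assertion follows from \eqref{eq:frob} and the classes of $\pi_\pm(w_{\alpha,\beta})$.
\end{proof}

\begin{thm}\label{thm:ell}
We have $\Pi_+=\Pi_-$ and $\ker\Pi_+=J_++J_-=J$. Consequently $\Pi_+$ restricts to an isomorphism $\V\cong\Kb$ of graded $\n^\theta$-modules.
\end{thm}
\begin{proof}
First let $\Bbbk$ be an algebraic closure of $\operatorname{Frac}\A$. Then $J=0$, and $\rho$ is injective on $\Kb$ because $\Pi_+$ is surjective. So $\Pi_+=\Pi_-$ by Lemma~\ref{lem:rho}. By Theorem~\ref{thm:span}, a nonzero integer multiple of
\[
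[\pi_+^*S_+^{\lambda,\mu}]-(-1)^{|\mu|}[\pi_-^*S_-^{\lambda,\mu'}]
\]
is an integral combination of standard modules $M_\tau(z)$ with $\nu\neq\emptyset$. We may assume that these have the central character of $\pi_+^*S_+^{\lambda,\mu}$, which is also that of $\pi_-^*S_-^{\lambda,\mu'}$. Then each $z_j$ is a residue or the inverse of a residue, hence a unit of $\A$. All modules in this identity are therefore defined over $\A$. By Lemma~\ref{lem:spec} the identity holds over every $\Bbbk$. Thus $\Pi_+=\Pi_-$ in general.

Together with Lemmas~\ref{lem:rho} and \ref{lem:J}, this gives
\[
J_++J_-\subseteq\ker\Pi_+\subseteq J\subseteq J_++J_- .
\]
By Theorem~\ref{thm:ariki}(a), $\V$ is the orthogonal complement of $J_++J_-$. So $\Pi_+$ maps $\V$ isomorphically onto $\Kb$. The map $\pi_+^*d_+$ commutes with the $e_i$, and $K\circ R_+$ is stable under $\n^\theta$ by \eqref{eq:equiv} below, which uses only Lemma~\ref{lem:mackey}. Hence $\Pi_+$ is $\n^\theta$-linear.
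\end{proof}

\section{The Grothendieck group as an induced module}\label{sec:ind}

By Theorem~\ref{thm:typeA}, the involution $\sigma$ of $R$ induces the anti-automorphism $\sigma(g)=\theta(g)^{-1}$ of $N$. Let $B$ be the quotient of $R$ by the ideal generated by all $Q-\sigma(Q)$. Then $\operatorname{Spec}B$ is the fixed point scheme $N^\sigma$, and $K$ is a $B$-module by Lemma~\ref{lem:mackey}(b).

For a commutative $\C$-algebra $C$, the group $N(C)$ acts on $K\otimes C$. Lemma~\ref{lem:mackey}(a) says that
\begin{equation}\label{eq:equiv}
g(M\circ Q)=(gM)\circ Q^g,\qquad\text{where }Q^g(x)=Q(\sigma(g)xg).
\end{equation}
If $g\in N^\theta$, then $Q^g(1)=Q(1)$. So $N^\theta$ preserves $K\circ R_+$ and acts on $\Kb$. Let $\Ind_{N^\theta}^N\Kb$ be the space of $f\in\Kb\otimes R$ with $f(hg)=hf(g)$ for $h\in N^\theta$.

\begin{thm}\label{thm:ind}
The map sending $M$ to the function $g\mapsto\overline{gM}$ is an isomorphism of $N$-modules $K\cong\Ind_{N^\theta}^N\Kb$. Moreover, $K\cong\Kb\otimes B$ as graded $B$-modules.
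\end{thm}
\begin{proof}
For $x\in N(C)$, let $K_x=K\otimes_RC$ be the base change along $x:R\to C$. By \eqref{eq:equiv}, each $g\in N(C)$ induces a $C$-linear isomorphism $K_{\sigma(g)xg}\to K_x$.

Since $N$ is pro-unipotent, each point has a unique square root. Take $C=B$, let $\xi\in N^\sigma(B)$ be the tautological point, and put $g=\xi^{1/2}$. Then $\sigma(g)=g$, so $\sigma(g)g=\xi$. We obtain a $B$-linear isomorphism
\begin{equation}\label{eq:free}
K=K_\xi\longrightarrow K_1=\Kb\otimes B,\qquad M\mapsto\overline{\xi^{1/2}M}.
\end{equation}
It is graded, because the torus defining the grading acts on $N$ by automorphisms and so commutes with square roots.

Multiplication $N^\theta\times N^\sigma\to N$ is an isomorphism of schemes. Its inverse sends $g$ to $(gx^{-1},x)$, where $x=(\sigma(g)g)^{1/2}$. Also, taking square roots is an automorphism of the scheme $N^\sigma$. Hence evaluation at $\xi^{1/2}$ is an isomorphism $\Ind_{N^\theta}^N\Kb\to\Kb\otimes B$. Its composite with the map in the statement is \eqref{eq:free}, so that map is bijective.
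\end{proof}

\begin{proposition}\label{prop:B}
We have $\ch B=Z_{\rm ind}$.
\end{proposition}
\begin{proof}
The algebra $R$ is the polynomial ring on any graded complement of $R_+^2$ in $R_+$. Choose this complement to be $\sigma$-stable. Then $B$ is the polynomial ring on the $\sigma$-coinvariants of $R_+/R_+^2$. By \eqref{eq:cot}, these coinvariants have one generator of degree $y_\Delta$ for each set $\{\Delta,\sigma\Delta\}$. They have one relation of degree $y_O^k$ for each set $\{O,O^{-1}\}$ and each $k\geqslant1$. The relations are nonzero and involve disjoint sets of generators, so they are independent. This gives \eqref{eq:Zind}.
\end{proof}

\section{Counting formula}

\subsection{Free fermions}
A \emph{mode} is a pair $m=(\gamma,k)$ with color $\gamma\in\{\pm1,\pm2\}$ and $k\in\Z$. Put
\[
m^*=(-\gamma,1-k),\qquad m+l=(\gamma,k+l),\qquad\res(m)=c_\gamma t^k .
\]
Order the modes first by $k$, and then by color in the order $1,2,-2,-1$.

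Consider the Clifford algebra with generators $\phi_m$ and relations $\phi_m\phi_{m'}+\phi_{m'}\phi_m=\delta_{m^*,m'}$. Let $\mathbb F$ be its simple module with a vacuum killed by the $\phi_{(\gamma,k)}$ with $k\leqslant0$. Products of distinct $\phi_{(\gamma,k)}$ with $k\geqslant1$, applied to the vacuum, give an orthonormal basis of \emph{monomials}. The adjoint of $\phi_m$ is $\phi_m^*=\phi_{m^*}$. For $j=1,2$, the \emph{charge} $H_j$ of a monomial is its number of factors of color $j$ minus its number of factors of color $-j$.

The space $\mathbb F$ is a product of two semi-infinite wedge spaces, and we identify its part of charge $(0,0)$ with $\F$ in the usual way \cite[Ch.~14]{Kac90}. For $l\geqslant1$, the operator $\phi_{(1,k)}\phi^*_{(1,k+l)}$ removes from $\lambda$ the rim hook with contents $k,\dots,k+l-1$, if there is one. The coefficient is a sign, equal to $1$ for $l=1$. Color $2$ acts on $\mu$ in the same way.

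Define weights by $\wt(\gamma,0)=u_\gamma$ and $\wt(m+1)=y_{\res(m)}\wt(m)$. Then $\wt(m^*)=\wt(m)^{-1}$. So $\mathbb F$ has a grading in which $\phi_m$ has weight $\wt(m)$. It extends the grading of $\F$, and
\begin{equation}\label{eq:chF}
\ch\mathbb F=\prod_\gamma\prod_{k\geqslant1}\big(1+u_\gamma y_{[c_\gamma;k]}\big).
\end{equation}
The exponents of $u$ and $v$ are the charges.

For a set $\Gamma$ of colors, put
\[
E^\Gamma_{[c;l]}=\sum_{m\in\Gamma\times\Z,\ \res(m)=c}\phi_m\phi^*_{m+l}.
\]
The Clifford relations give $E_\Delta^{\{-\gamma\}}=-E_{\sigma\Delta}^{\{\gamma\}}$. For $\Gamma_\pm=\{1,\pm2\}$, the maps $E_\Delta\mapsto E_\Delta^{\Gamma_\pm}$ are actions of the Lie algebra $\widetilde\n$. They extend the two actions of $\n$ which define $V_\pm$. For the set $\Gamma_0$ of all four colors, $E_\Delta^{\Gamma_0}$ is the action of $E_\Delta-E_{\sigma\Delta}\in\widetilde\n^\theta$.

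For $(\gamma,n)\neq(\gamma',0)$, put
\[
Y_{\gamma,\gamma'}(n)=\sum_{k\in\Z}\phi_{(\gamma,k)}\phi^*_{(\gamma',k+n)} .
\]
Call this operator \emph{admissible} if $c_\gamma=c_{\gamma'}t^n$, that is, if the two modes in each term have the same residue. Call it \emph{positive} if it is admissible and $(\gamma,0)<(\gamma',n)$. Positive operators kill the vacuum. We have
\begin{equation}\label{eq:Ysym}
Y_{\gamma,\gamma'}(n)=-Y_{-\gamma',-\gamma}(n),\qquad\text{and so}\qquad Y_{\gamma,-\gamma}(n)=0 .
\end{equation}
Up to sign, the nonzero positive operators are therefore those indexed by $\Phi$. Each of these has both colors in $\Gamma_+$ or both colors in $\Gamma_-$.

\subsection{A cancellation lemma}
\begin{lemma}\label{lem:casimir}
Let $\Gamma$ be a set of colors. The joint kernel in $\mathbb F$ of all $E_\Delta^\Gamma$ and all positive $Y_{\gamma,\gamma'}(n)$ with $\gamma,\gamma'\in\Gamma$ is spanned by monomials.
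\end{lemma}
\begin{proof}
The joint kernel is the kernel of $\Omega=\sum E^*E+\sum Y^*Y$, summed over the operators in the statement. It suffices to show that $\Omega$ is diagonal in the monomial basis. Let $m,m'$ range over the pairs in $\Gamma\times\Z$ with equal residues. Then
\[
\Omega=\sum_{l>0}\sum_{m,m'}(\phi_m\phi^*_{m+l})^*(\phi_{m'}\phi^*_{m'+l})+\sum_{l\in\Z}\sum_{m<m'}(\phi_m\phi^*_{m'})^*(\phi_{m+l}\phi^*_{m'+l}).
\]
On a given monomial, finitely many of the right-hand factors are nonzero, and for each of them finitely many of the left-hand factors are nonzero. So the terms may be rearranged.

The terms with $m=m'$ in the first sum and with $l=0$ in the second are diagonal. The other terms are, for $m<m'$ and $l>0$, the operators
\[
\big(\phi_{m+l}\phi_m^*\phi_{m'}+\phi_{m'}\phi_m^*\phi_{m+l}\big)\phi^*_{m'+l}
=-\phi_m^*\big(\phi_{m+l}\phi_{m'}+\phi_{m'}\phi_{m+l}\big)\phi^*_{m'+l}
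\]
and their adjoints. Such an operator is zero unless $m'=(m+l)^*$. In that case $m'+l=m^*$, and it equals the diagonal operator $-\phi_m^*\phi_m$.
\end{proof}

\begin{proposition}\label{prop:sing}
The space $V_\pm$ is the joint kernel in $\F$ of the positive operators with colors in $\Gamma_\pm$. Hence $\V$ is the joint kernel in $\F$ of all positive operators.
\end{proposition}
\begin{proof}
Let $V'$ be the joint kernel for $\Gamma_\pm$, and let $\g$ act as in the definition of $V_\pm$. An admissible operator $Y$ with colors in $\Gamma_\pm$ comes from a matrix on $\Gamma_\pm\times\Z$ which preserves residues and commutes with translation. This matrix commutes with those of $e_i$ and $f_i$. So $[Y,e_i]$ and $[Y,f_i]$ are scalars. Comparing charges and degrees, they vanish unless $Y=Y_{\gamma,\gamma}(\pm1)$, and that operator is not admissible because $t\neq1$. Thus $V'$ is a $\g$-module containing $V_\pm$.

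Suppose that $V'\cap V_\pm^\perp\neq0$, and take a nonzero homogeneous vector $x$ of least degree in it. Then $\n x=0$. The element $z_{O,k}$ of \eqref{eq:ntilde} acts as a sum of positive operators $Y_{\gamma,\gamma}(ke)$, so $\widetilde\n x=0$. By Lemma~\ref{lem:casimir}, $x$ is a combination of bipartitions, each of which is killed by all $e_i$. Only the empty bipartition has this property. So $x\in V_\pm$, a contradiction.

The last assertion follows from \eqref{eq:Ysym}.
\end{proof}

\subsection{The number of simple modules}
\begin{thm}\label{thm:count}
We have $\ch\V=Z_{\rm ell}$ and $\ch K=Z_{\rm ind}Z_{\rm ell}$.
\end{thm}
\begin{proof}
The second formula follows from the first by Theorems~\ref{thm:ell} and \ref{thm:ind} and Proposition~\ref{prop:B}.

The operators $Y_{\gamma,\gamma'}(n)$, the charges and the identity form the fermionic representation of affine $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The two commuting copies of affine $\mathfrak{sl}_2$ have root vectors
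\[
Y_{1,\pm2}(n),\qquad Y_{\pm2,1}(n),\qquad Y_{1,1}(n)\mp Y_{2,2}(n),
\]
and
\begin{equation}\label{eq:coroot}
[Y_{1,\pm2}(n),Y_{\pm2,1}(-n)]=H_1\mp H_2+n .
\end{equation}
Let $\mathfrak b_\pm$ be spanned by the admissible root vectors in each copy, together with $H_1\mp H_2$ and the identity. There are three possibilities.
\begin{itemize}
\item If $ab^{\mp1}\notin t^\Z$, the root vectors of $\mathfrak b_\pm$ generate a Heisenberg algebra. There are none if $e=\infty$.
\item If $ab^{\mp1}\in t^\Z$ and $e=\infty$, they generate $\mathfrak{sl}_2$.
\item If $ab^{\mp1}=t^s$ with $0\leqslant s<e<\infty$, they generate affine $\mathfrak{sl}_2$, with simple root vectors $Y_{1,\pm2}(s)$ and $Y_{\pm2,1}(e-s)$.
\end{itemize}
In all cases the operators indexed by $\Phi$ form a basis of the positive part of $\mathfrak b=\mathfrak b_++\mathfrak b_-$. The adjoint of $Y_{\gamma,\gamma'}(n)$ is homogeneous of weight $u_{\gamma'}u_\gamma^{-1}y_{[c_{\gamma'};n]}$. So the product over $\Phi$ in \eqref{eq:Zell} is the Weyl denominator $\mathcal D$ of $\mathfrak b$. (If neither $ab$ nor $ab^{-1}$ lies in $t^\Z$, use the two Heisenberg algebras of the admissible $Y_{1,1}(n)$ and $Y_{2,2}(n)$ as the factors. Otherwise these two operators have the same weight.)

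The Lie algebra $\mathfrak b$ is closed under adjoints. The degrees in $\mathbb F$ are bounded below, and each degree is finite-dimensional. Hence $\mathbb F$ is an orthogonal sum of irreducible highest weight $\mathfrak b$-modules $L(x)$, where $x$ runs over a homogeneous basis of the joint kernel of the positive operators. The $L(x)$ are unitary, and so integrable. Let $\Lambda$ be the highest weight of $L(x)$. The Weyl--Kac formula \cite[Theorem 10.4]{Kac90} gives
\[
\mathcal D\cdot\ch L(x)=\wt(x)\sum_w\operatorname{sgn}(w)\exp(w\cdot\Lambda-\Lambda).
\]
Here $w$ runs over the Weyl group of $\mathfrak b$ with its dot action, and the exponential of a root is the weight of its root vector. A Heisenberg factor has trivial Weyl group.

By \eqref{eq:coroot}, the charge of a term determines the values of $w\cdot\Lambda$ on the simple coroots. For charge $(0,0)$ these values are the ones on the vacuum, so they are nonnegative. But $w\cdot\Lambda$ is dominant only for $w=1$. Therefore $\mathrm{CT}(\mathcal D\cdot\ch L(x))$ is $\wt(x)$ if $x\in\F$, and zero otherwise. Sum over $x$ and apply Proposition~\ref{prop:sing} and \eqref{eq:chF}.
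\end{proof}

\subsection{Irreducibility and formal characters}
\begin{thm}\label{thm:irr}
The following are equivalent: {\rm(a)} $a,b\ne\pm1$; {\rm(b)} $\V$ is an irreducible $\g^\theta$-module; {\rm(c)} the formal character map is injective on $K$.
\end{thm}
\begin{proof}
We show that each condition is equivalent to the statement
\begin{equation}\label{eq:inv}
\text{the vacuum spans the $\n^\theta$-invariants of $\V$.}
\end{equation}

For (b), note that $\V$ is a unitary $\g^\theta$-module and that $\n^\theta$ lowers degrees. So every nonzero submodule contains a nonzero invariant. The submodule generated by the vacuum has an orthogonal complement, which contains all homogeneous invariants of positive degree. Hence (b) is equivalent to \eqref{eq:inv}.

For (c), the kernel of the formal character map is a graded $\n$-submodule of $K$ without elements of degree zero. It contains all homogeneous $\n$-invariants of positive degree. So it vanishes if and only if there are no such invariants. By Theorems~\ref{thm:ell} and \ref{thm:ind} we have $K^\n\cong\V^{\n^\theta}$. Hence (c) is equivalent to \eqref{eq:inv}.

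It remains to treat (a). The elements $z_{O,k}$ kill $\V$. So $\V^{\n^\theta}$ is the part of charge $(0,0)$ of the joint kernel in Lemma~\ref{lem:casimir} for $\Gamma_0$, and it is spanned by bipartitions. Removing different rim hooks gives different bipartitions. Thus $|\lambda,\mu\rangle$ is killed by all $E_\Delta-E_{\sigma\Delta}$ exactly when the residues of every removable rim hook form a segment $\Delta$ with $\Delta=\sigma\Delta$.

Suppose that this holds and that $\lambda\neq\emptyset$. Every removable node then has residue $\pm1$. A removable domino $[c;2]$ would satisfy $c^2t=1$ and contain such a node, which forces $t=1$. So $\lambda$ has no removable domino, and it is a staircase $(l,l-1,\dots,1)$. Its whole rim has the segment $[at^{1-l};2l-1]$, which is fixed by $\sigma$ only if $a^2=1$. The same argument applies to $\mu$ and $b$. Thus (a) implies \eqref{eq:inv}.

Conversely, suppose $a=\pm1$; the case $b=\pm1$ is similar. If $b\neq a$, then $f_a$ sends the vacuum to $|(1),\emptyset\rangle$ in both actions. If $b=a$, then $f_a^2$ sends it to a nonzero multiple of $|(1),(1)\rangle$ in both actions. In either case we obtain an invariant of positive degree in $\V$.
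\end{proof}

\appendix
\section{Specializations of the counting formula}

\subsection{Elliptic ranks}
Write $(x_1,\dots,x_r;x)_\infty=\prod_j\prod_{k\geqslant0}(1-x_jx^k)$ and $x^\infty=0$. For $c\in\Bbbk^\times$ put
\[
G_c(x)=\frac1{(x;x)_\infty}\cdot
\begin{cases}
(x^e;x^e)_\infty,&c\notin t^\Z,\\
1-x^{|s|+1},&c=t^s,\ e=\infty,\\
(x^{s+1},x^{e+1-s},x^{e+2};x^{e+2})_\infty,&c=t^s,\ 0\leqslant s<e<\infty .
\end{cases}
\]
For $e=3$, the last line gives the two Rogers--Ramanujan products.

\begin{corollary}
Let $\Kb_d$ be the elliptic quotient of $K(\HH_d)$. Then
\[
\sum_d\dim\Kb_d\,x^d=G_{ab^{-1}}(x)\,G_{ab}(x).
\]
\end{corollary}
\begin{proof}
In \eqref{eq:Zell}, set all $y_i=x$ and replace $u,v$ by $ux^{-1/2},vx^{-1/2}$. By Jacobi's triple product, \eqref{eq:chF} becomes $(x;x)_\infty^{-2}\sum_{m,n}u^mv^nx^{(m^2+n^2)/2}$. The denominator becomes $\mathcal D_+(v/u)\,\mathcal D_-(1/(uv))$, where $\mathcal D_\pm$ is the denominator of $\mathfrak b_\pm$.

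The monomial $(v/u)^j(uv)^{-k}$ pairs with $(m,n)=(k+j,k-j)$, and then $(m^2+n^2)/2=j^2+k^2$. So the constant term is a product of two factors. They are obtained from $\mathcal D_\pm(w)/(x;x)_\infty$ by the substitution $w^j\mapsto x^{j^2}$. In the third case,
\[
\mathcal D_\pm(w)=(wx^s,w^{-1}x^{e-s},x^e;x^e)_\infty=\sum_j(-w)^jx^{sj+e\binom j2}.
\]
The substitution gives $\sum_j(-1)^jx^{(s+1)j+(e+2)\binom j2}$, which is the stated triple product. The other two cases are immediate.
\end{proof}

\subsection{Kleshchev bipartitions}
Suppose $ab\notin t^\Z$. Then $V_+\subseteq V_-$ by Proposition~\ref{prop:sing}, so $\V=V_+$. Thus $Z_{\rm ell}$ is the generating function of the simple $\mathbf H_d^+$-modules, that is, of Kleshchev bipartitions \cite{AM00}. If moreover $ab^{-1}\notin t^\Z$ and $e=\infty$, then $\Phi=\emptyset$. In that case the simple modules are counted by pairs consisting of a bipartition and a multiset of $\sigma$-orbits of segments.

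\subsection{Affine quantum Schur algebras}
The Schur algebras of \cite{LY25} have the form $\operatorname{End}_{\HH_d}(\bigoplus_\lambda x_\lambda\HH_d)$, where $\lambda$ runs over certain compositions of $d$ with $r+2$ parts and $x_\lambda$ is a parahoric symmetrizer. For $r\geqslant d$, one of the summands is $\HH_d$. So Theorem A counts the simple modules which are not killed by the corresponding idempotent.

In type $\imath\imath$, all $x_\lambda$ belong to Young subgroups of $\mathfrak S_d$. For $e>d$ they are nonzero multiples of idempotents, and the Schur algebra is Morita equivalent to $\HH_d$. Theorem A then counts all its simple modules, for arbitrary $q_0$ and $q_1$.

\subsection{Affine type C with equal parameters}
Let $F$ be a $p$-adic field and $\Bbbk=\overline{\mathbf F}_\ell$ with $\ell\neq p$. Let $t$ be the image in $\Bbbk$ of the cardinality of the residue field, and assume $t\neq1$. For $(q_0,q_1)=(1,q^2)$, the algebra $\HH_d$ is the Iwahori--Hecke algebra of $Sp_{2d}(F)$. By \cite{Vi98}, its simple modules correspond to the irreducible smooth $\Bbbk$-representations with nonzero Iwahori-fixed vectors. These are counted by Theorem A with $a=t^{-1}$ and $b=-1$.

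For example, let $t=-1$. Then $Z_{\rm ell}=1+y_{-1}^2+y_{-1}y_1$ up to terms of degree at least $4$. The simple modules with all eigenvalues in $\{\pm1\}$ are counted, for $d=2$ and $d=3$, by
\[
2y_{-1}^2+2y_{-1}y_1+y_1^2\qquad\text{and}\qquad2y_{-1}^3+4y_{-1}^2y_1+3y_{-1}y_1^2+y_1^3 .
\]

\end{document}
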